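\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Result}[Thm]{Result}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{qn}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{The hierarchy of purity for acts and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An act over a monoid is \emph{$n$-absolutely pure} if it contains a solution of every finite consistent set of equations over it in at most $n$ variables. It is \emph{almost pure} if this holds for $n=1$, and \emph{absolutely pure} if it holds for all $n$. Dandan and Gould proved that the last two conditions agree over a right coherent monoid, and conjectured that they differ in general.

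We prove this conjecture by giving a finitely presented monoid over which the conditions for different $n$ are all distinct. We then determine every possible behaviour of the hierarchy: for any set $D$ of integers greater than $1$ there is a countable commutative monoid over which $m$-absolute purity is stronger than $(m-1)$-absolute purity precisely when $m\in D$. The same is true for modules over commutative rings. In particular, we obtain a commutative local ring that is F-injective but not FP-injective. We also prove a second conjecture of Dandan and Gould, that a monoid is right coherent if and only if its fp-pure acts are absolutely pure.
\end{abstract}

\section{Introduction}\label{sec:intro}

This article concerns the number of variables needed to test absolute purity. Let $S$ be a monoid and $A$ a right $S$-act. The \emph{equations} over $A$ are the expressions $xr=yr'$ and $xr=a$, where $x,y$ are variables, possibly equal, $r,r'\in S$ and $a\in A$. A set of equations is \emph{consistent} if it can be solved in an act containing $A$. We say that $A$ is \emph{$n$-absolutely pure} if every finite consistent set in at most $n$ variables can be solved in $A$. Writing $\A_S(n)$ for the class of such acts, we have
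\[\A_S(1)\supseteq\A_S(2)\supseteq\cdots\supseteq\A_S(\aleph_0):=\bigcap_{n\geq1}\A_S(n).\]
The acts in $\A_S(1)$ are \emph{almost pure} and those in $\A_S(\aleph_0)$ are \emph{absolutely pure}. We record the strict inclusions in the \emph{purity spectrum}
\[\Sp(S)=\{m\geq2:\A_S(m)\neq\A_S(m-1)\}.\]
The same definitions apply to modules over a ring $R$, using linear equations. Almost pure modules are then the \emph{F-injective} modules of Gupta \cite{Gupta}, and absolutely pure modules are also called \emph{FP-injective} \cite{Megibben,Stenstrom}.

\begin{qn}\label{qn:main}
Must every almost pure act, or module, be absolutely pure? If not, which sets occur as purity spectra?
\end{qn}

For infinite sets of equations one variable does suffice, by the criteria of Baer and Skornjakov \cite{KKM}. For finite sets, the earlier results known to us all give conditions for the spectrum to be empty. Gould \cite{Gould87} showed that this is so if all $S$-acts are almost pure. Dandan and Gould \cite[Theorem 4.1]{DG} showed that it is so if $S$ is \emph{right coherent}, meaning that finitely generated subacts of finitely presented $S$-acts are finitely presented. They also found non-coherent monoids with empty spectrum, and ended their article by conjecturing that the spectrum is not always empty.

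For rings, coherency again gives an empty spectrum, by an argument of Megibben \cite{Megibben}. The general problem is listed as open in \cite{DG} and, more recently, by Parra and P\'erez \cite[Remark 4.7]{PP}. The latter also record, with a reference to Shen, the question of whether a ring that is F-injective over itself is FP-injective over itself. Related Baer-type conditions are considered in \cite{Param}. It is known that purity of an \emph{extension} of modules depends on the numbers of unknowns and equations allowed \cite{AC,Mehdi}. Our construction for rings may be viewed as turning a failure of that kind into a failure of absolute purity.

We answer Question~\ref{qn:main} in full, for both acts and modules. After the preliminaries in Section~\ref{sec:pre}, we begin in Section~\ref{sec:fp} with coherency. An act is \emph{fp-pure} if it is injective with respect to inclusions between finitely presented acts. The following confirms \cite[Conjecture 6.10]{DG}.

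\begin{Result} (cf. Theorem~\ref{thm:fp}).
A monoid $S$ is right coherent if and only if every fp-pure $S$-act is absolutely pure, if and only if every fp-pure $S$-act is almost pure.
\end{Result}

This strengthens \cite[Theorem 6.1]{DG}, where coherency is deduced from the corresponding assumption on the larger class of mfp-pure acts. Section~\ref{sec:fpmonoid} proves the closing conjecture of \cite{DG}, in a strong form.

\begin{Result} (cf. Theorem~\ref{thm:T}).
There is a finitely presented monoid $T$ with $\A_T(1)\supsetneq\A_T(2)\supsetneq\A_T(3)\supsetneq\cdots$.
\end{Result}

One might still expect equality at one step of the hierarchy to force equality at later steps. Section~\ref{sec:comm} shows that there is no constraint of any kind.

\begin{Result} (cf. Theorem~\ref{thm:monoids}).
Every subset of $\{2,3,\dots\}$ is the purity spectrum of a countable commutative monoid with zero in which any product of three non-identity elements is zero.
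\end{Result}

Finally, in Section~\ref{sec:rings} we turn to modules.

\begin{Result} (cf. Theorem~\ref{thm:rings}).
Every subset of $\{2,3,\dots\}$ is the purity spectrum of a countable commutative ring. There is a commutative local ring that is F-injective but not FP-injective over itself.
\end{Result}

\section{Preliminaries}\label{sec:pre}

All acts are right acts, and maps are written on the left. We refer to \cite{KKM} for background. In a term $xr$ we call $r$ the \emph{coefficient}. Substitution in a consistent set of equations may produce equalities between constants; these are true, and we discard them. We need two known results.

\begin{Prop}\label{prop:inj} \cite[Corollary 3.17]{DG}
An $S$-act $A$ is absolutely pure (almost pure) if and only if, whenever $B$ is a finitely generated subact of a finitely presented (and monogenic) act $C$, every $S$-morphism $B\to A$ extends to $C$.
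\end{Prop}

In particular, if $A$ is almost pure and $I$ is a finitely generated right ideal of $S$, then every $S$-morphism $I\to A$ has the form $r\mapsto ar$ for some $a\in A$. We say that $a$ \emph{realises} the morphism.

\begin{Thm}\label{thm:gould} \cite{Gould92}
A monoid $S$ is right coherent if and only if every finitely generated subact of every monogenic finitely presented $S$-act is finitely presented.
\end{Thm}

For a non-empty set $Z$, the \emph{cofree} act $Z^S$ consists of all maps $f:S\to Z$, with $(fr)(r')=f(rr')$. Morphisms $B\to Z^S$ correspond to arbitrary maps $B\to Z$, so $Z^S$ is injective. Hence a consistent set of equations over a subact of $Z^S$ has a solution in $Z^S$. Any act $A$ embeds in $A^S$, naturally in $A$, by sending $a$ to the map $r\mapsto ar$.

Our directed graphs are finite and may have loops and multiple edges. A walk may use edges in either direction. Its \emph{net length} is the number of forward steps minus the number of backward steps.

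\begin{Lem}\label{lem:height}
Suppose that a directed graph has fewer than $m$ edges, and that $m$ divides the net length of every closed walk. Then there is an integer-valued function $h$ on the vertices with $h(c')=h(c)+1$ for every edge $c\to c'$. In particular, every closed walk has net length $0$.
\end{Lem}
\begin{proof}
Choose $h$ to satisfy the condition on a spanning forest. For any other edge $c\to c'$, the integer $h(c)+1-h(c')$ is the net length of a cycle with fewer than $m$ edges. It is divisible by $m$, and so is $0$.
\end{proof}

\section{Coherency and fp-purity}\label{sec:fp}

The proof in this section adapts to acts the use of direct limits of injective modules in Stenstr\"om's work on coherent rings \cite{Stenstrom}.

\begin{Thm}\label{thm:fp}
The following are equivalent for a monoid $S$:
\begin{enumerate}
\item $S$ is right coherent;
\item every fp-pure $S$-act is absolutely pure;
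\item every fp-pure $S$-act is almost pure.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition~\ref{prop:inj} shows that (1) implies (2), and clearly (2) implies (3).

Assume (3), and let $B$ be a non-empty finitely generated subact of a monogenic finitely presented act $C$. Write $B=F/\rho$, where $F$ is free on a finite set $X$. The finitely generated congruences $\rho_i\subseteq\rho$ form a directed set, and $B$ is the direct limit of the acts $B_i=F/\rho_i$. The natural embeddings $\eta_i:B_i\to B_i^S$ induce a morphism
\[\eta:B\longrightarrow E:=\varinjlim B_i^S.\]
A morphism from a finitely presented act to $E$ factors through some $B_i^S$, which is injective. Thus $E$ is fp-pure, and so almost pure. It follows that $\eta$ extends to $C$, and the extension factors through a morphism $\theta:C\to B_i^S$ for some $i$.

For $x\in X$, the elements $\theta(x\rho)$ and $\eta_i(x\rho_i)$ have the same image in $E$. As $X$ is finite, by increasing $i$ we may assume that they are equal for all $x\in X$. Then $\theta(w\rho)=\eta_i(w\rho_i)$ for all $w\in F$. Since $\eta_i$ is one-to-one, $\rho=\rho_i$. Hence $B$ is finitely presented, and Theorem~\ref{thm:gould} gives (1).
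\end{proof}

\section{A finitely presented monoid with a strict hierarchy}\label{sec:fpmonoid}

The idea is to let a variable $x$ behave as an edge from $xs$ to $xu$, along which an infinite sequence is shifted by one place. A cycle of $m$ variables forces the sequence to have period $m$. With fewer variables, we shall be able to destroy this periodicity at a place that the equations do not see.

Let $\{s,u,z\}$ be the null semigroup with zero $z$, let $G=\langle g\rangle$ be an infinite cyclic group, and let $T_0$ be the commutative monoid $\{1,s,u,z\}\times G$. It acts on the left of the set $N=\{q_i,w_i:i\in\Z\}\cup\{0\}$ by
\[gq_i=q_{i+1},\qquad gw_i=w_{i+1},\qquad sq_i=w_i,\qquad uq_i=w_{i+1},\]
\[sw_i=uw_i=0,\qquad zN=T_00=\{0\}.\]
We make the disjoint union $T=T_0\cup N$ a monoid by using this action for products in $T_0N$, and making each element of $N$ a left zero. Note that $zG\cup N$ is a right ideal containing the square of every non-unit.

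The monoid $T$ is finitely presented. Take generators $s,u,g,g^{-1}$ and $q=q_0$, with relations saying that the first four commute, together with
\[gg^{-1}=1,\quad s^2=su=u^2=s^3,\quad uq=sgq,\quad qa=q\ \text{ for each generator }a.\]
With $z=s^2$, these give $zq=zuq=zsgq=gzq$. Every word therefore reduces to an element of $T_0$ or to one of $g^iq$, $sg^iq$, $zq$, and these are distinct in $T$.

\begin{Thm}\label{thm:T}
For every $m\geq2$ there is a $T$-act that is $(m-1)$-absolutely pure but not $m$-absolutely pure.
\end{Thm}
\begin{proof}
Let $E=\{0,1\}^T$. The \emph{profile} of $f\in E$ is the sequence $(f(q_i))_{i\in\Z}$. Call $f$ \emph{bad} if its profile has least period $m$ and the elements $fzg^k$, for $k\in\Z$, are pairwise distinct. Let $A$ be the subact of those $f\in E$ such that $fT$ has no bad element.

The profiles of $fs$ and $fu$ are $(f(w_i))_i$ and $(f(w_{i+1}))_i$, and $fsz=fuz=fz$. So $fs$ is bad exactly when $fu$ is. Multiplication by $g^{\pm1}$ preserves badness, and $fr$ has constant profile for $r\in zG\cup N$. Consequently $f(zG\cup N)\subseteq A$, and $f\in A$ if and only if neither $f$ nor $fs$ is bad.

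\smallskip
\emph{The act $A$ is not $m$-absolutely pure.} For $j\in\Z_m$, let $f_j\in E$ take the value $1$ exactly at $z$ and at those $w_i$ with $i+j\equiv0\pmod m$. These elements solve the following equations over $A$:
\[x_ju=x_{j+1}s\ \ (j\in\Z_m),\qquad x_0z=f_0z,\qquad x_0w_i=f_0w_i\ \ (0\leq i<m).\]
Let $(a_j)$ be any solution in $E$. Then $a_j(w_{i+1})=a_{j+1}(w_i)$, so the profile of $a_0s$ has period $m$. Its entries in places $0,\dots,m-1$ are $1,0,\dots,0$, so $m$ is its least period. Further, $a_0szg^k=f_0zg^k$ is the characteristic function of $\{1,s,u,z\}g^{-k}$. Thus $a_0s$ is bad and $a_0\notin A$.

\smallskip
\emph{The act $A$ is $(m-1)$-absolutely pure.} Let $\Sigma$ be a finite consistent set of equations over $A$ in a set $X$ of fewer than $m$ variables, with solution $(f_x)$ in $E$. We use induction on $|X|$. If some $f_x$ lies in $A$, or $\Sigma$ contains an equation $xg^k=yr$ with $y\neq x$, we eliminate $x$ by substitution. Assume that neither happens. Then for each $x$ the elements $f_xzg^k$ are pairwise distinct.

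There is no equation $xg^k=a$, since $f_x\notin A$. Nor is there an equation $xg^k=xr$ with $r\neq g^k$. For, $r$ could not be a unit, by the distinctness just noted, and otherwise $f_x=f_x(rg^{-k})^2\in A$. Discarding trivial equations, we may therefore assume that no coefficient is a unit. By substituting a suitable $xg^k$ for each $x$, we may also assume that $f_xz=f_yz$ whenever these two elements lie in the same $G$-orbit.

Let $X'=\{x\in X:f_xs\text{ is bad}\}$, and form the graph with one edge $f_xs\to f_xu$ for each $x\in X'$. The profiles of its vertices have least period $m$ and are shifted by one place along each edge. Hence $m$ divides the net length of every closed walk, and Lemma~\ref{lem:height} provides a function $h$. Choose $L\in\Z$ such that neither $q_L$ nor any $w_{L-h(f_xs)}$, for $x\in X'$, is a coefficient in $\Sigma$. Obtain $f'_x$ from $f_x$ by changing its value
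\[\text{at }q_L\text{ if }f_x\text{ is bad},\qquad\text{and at }w_{L-h(f_xs)}\text{ if }x\in X'.\]
A periodic sequence changed in exactly one place is not periodic. Also $f'_xz=f_xz$, and $f'_xs=f_xs$ if $x\notin X'$. It follows that neither $f'_x$ nor $f'_xs$ is bad, so $f'_x\in A$.

It remains to check the equations. Let $xr$ be a term in $\Sigma$. If $f_xr$ is not bad, then either $r\in zG\cup N$, or $r\in\{s,u\}G$ and $x\notin X'$. In both cases $f_x$ has not been changed on $rT$, so $f'_xr=f_xr$. An equation whose sides have a bad value involves no constant, and so has the form
\[xvg^k=yv'g^l\qquad(x,y\in X',\ v,v'\in\{s,u\}).\]
Multiplying by $z$ gives $f_xzg^k=f_yzg^l$. Hence $f_xz=f_yz$ and $k=l$, so that $f_xv=f_yv'$. Call this vertex $c$. Since $h(f_xu)=h(f_xs)+1$, the element $f'_xv$ is obtained from $c$ by changing its value at $q_{L-h(c)}$, whether $v$ is $s$ or $u$. The same is true of $f'_yv'$. Thus $(f'_x)$ solves $\Sigma$.
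\end{proof}

\section{Commutative monoids with prescribed spectrum}\label{sec:comm}

\begin{Thm}\label{thm:monoids}
For every $D\subseteq\{2,3,\dots\}$ there is a countable commutative monoid $S$ with zero such that $(S\setminus\{1\})^3=\{0\}$ and $\Sp(S)=D$.
\end{Thm}

We first construct $S$; the theorem will follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}. For each $m\in D$ take:
\begin{itemize}
\item a countably infinite set $Q_m$, with a permutation $\sigma$ all of whose orbits have size $2m$;
\item the set $\Delta_m$ of positive divisors of $2m$ other than $m$, and a set of symbols $U_m=\{u_m\}\cup\{t_{m,e}:e\in\Delta_m\}$;
\item the set $W_m=\{[q]_e:q\in Q_m,\ e\in\Delta_m\}$, where $[q]_e$ is the pair consisting of $e$ and the $\sigma^e$-orbit of $q$.
\end{itemize}
Write $s_m=t_{m,2m}$. Let $S$ be the disjoint union of $\{1,0\}$ and all the sets $Q_m,U_m,W_m$, and put $J=S\setminus\{1\}$. Define a commutative multiplication with identity $1$ by
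\[t_{m,e}\,q=[q]_e,\qquad u_mq=[\sigma q]_{2m}\qquad(q\in Q_m,\ e\in\Delta_m),\]
all other products of two elements of $J$ being $0$. A product of three elements of $J$ is $0$ under either bracketing, so $S$ is a monoid. The purpose of $t_{m,e}$ is to make period $e$ available with a single variable; only period $m$ is withheld.

\subsection{Reductions}

\begin{Lem}\label{lem:reduce}
To show that a non-empty $S$-act $A$ is $n$-absolutely pure, it suffices to consider sets of equations whose coefficients lie in $J$.
\end{Lem}
\begin{proof}
Discard any equation $x=x$. An equation $x=a$, or $x=yr$ with $y\neq x$, allows us to eliminate $x$. An equation $x=xr$ with $r\in J$ forces $x=xr^3=x0$, and we then substitute $x0$ for $x$ throughout. Each substitution preserves consistency, introduces no variable, and reduces the number of variables occurring with coefficient $1$. A solution in $A$ of the new set yields one of the old.
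\end{proof}

Let $A$ be almost pure and fix $o\in A$ with $o0=o$. An element $c$ of an act containing $A$ is \emph{null} if $cJ=\{o\}$. It is an \emph{$m$-vertex} if $cr=o$ for all $r\in J\setminus Q_m$; in that case $cq$ is null for every $q\in Q_m$. Let $Z$ be the set of null elements of $A$. The \emph{profile} of an $m$-vertex $a\in A$ is the map $Q_m\to Z$ given by $q\mapsto aq$, and $Y_m$ denotes the set of all such profiles. A map $p$ on $Q_m$ is \emph{$e$-periodic} if $p\sigma^e=p$.

\begin{Lem}\label{lem:profiles}
Let $m\in D$.
\begin{enumerate}
\item If $p\in Y_m$, then $p\sigma^i\in Y_m$ for all $i\in\Z$.
\item Let $e$ divide $2m$, and if $e=m$ assume that $A$ is $m$-absolutely pure. For any $e$-periodic $p:Q_m\to Z$ and finite $F\subseteq Q_m$, some $e$-periodic member of $Y_m$ agrees with $p$ on $F$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $p$ be the profile of $a$. If $s_mr=s_mr'$ with $r\neq r'$, then $r,r'\in J\setminus Q_m$. So $s_mr\mapsto ar$ is a well-defined morphism $s_mS\to A$. If $b$ realises it, then $bu_m$ is an $m$-vertex with profile $p\sigma$. This suffices, as $\sigma$ has finite order on $Q_m$.

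(2) If $e\neq m$, then $[q]_e\mapsto p(q)$ for $q\in F$, together with $0\mapsto o$, is a morphism from a finite ideal of $S$ to $A$. If $b$ realises it, then $bt_{m,e}$ is an $m$-vertex with a suitable profile.

If $e=m$, consider the equations
\[x_ju_m=x_{j+1}s_m\ \ (j\in\Z_m),\qquad x_00=o,\qquad x_0s_mq=p(q)\ \ (q\in F).\]
They are solved in the extension $A^S$ of $A$ by the maps $f_j$ with $f_j(s_mq)=p(\sigma^jq)$ for $q\in Q_m$, and $f_j(r)=o$ otherwise. So there is a solution $(a_j)$ in $A$. Since $a_js_m(\sigma q)=a_{j+1}s_mq$, the $m$-vertex $a_0s_m$ has an $m$-periodic profile, which agrees with $p$ on $F$.
\end{proof}

\subsection{The spectrum is contained in $D$}

\begin{Prop}\label{prop:upper}
Let $A$ be almost pure, and $m$-absolutely pure for every $m\in D$ with $m\leq n$. Then $A$ is $n$-absolutely pure. Hence $\Sp(S)\subseteq D$.
\end{Prop}
\begin{proof}
Let $\Sigma$ be a finite set of equations over $A$ in at most $n$ variables, with coefficients in $J$ and with a solution $(b_x)$ in an act $B\supseteq A$. If $x$ and $y$ occur in the same equation, then $b_x0=b_y0$. By splitting $\Sigma$, we may assume that all the $b_x0$ equal a single element $o$. If $o\notin A$, then $\Sigma$ has no constants, and is solved by giving every variable the value $a0$, for any one $a\in A$. So let $o\in A$. We use the notation above, and define $\pi:B\to Z$ to fix $Z$ pointwise and send everything else to $o$.

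Choose a finite set $M\subseteq D$ and a finite $\sigma$-invariant set $F\subseteq\bigcup_{m\in M}Q_m$ such that, with $U=\bigcup_{m\in M}U_m$, all coefficients lie in the finite set
\[K=U\cup F\cup UF\cup\{0\}.\]
The ideal generated by $K$ is $I=K\cup\bigcup_{m\in M}W_m$.

\smallskip
\emph{Step (a): choosing profiles.} Fix $m\in M$. Let $V_m$ be the set of all elements $b_xv$ with $v\in U_m$; these are $m$-vertices of $B$. Make $V_m$ a graph, with one edge $b_xs_m\to b_xu_m$ for each variable $x$. For $c\in V_m$ define $p_c:Q_m\to Z$ by $p_c(q)=\pi(cq)$. We find $p'_c\in Y_m$, for $c\in V_m$, such that:
\begin{enumerate}
\item[(i)] $p'_{c'}=p'_c\sigma$ for each edge $c\to c'$;
\item[(ii)] $p'_c$ is $d$-periodic whenever $c=b_xt_{m,d}$;
\item[(iii)] $p'_c$ agrees with $p_c$ on $F\cap Q_m$;
\item[(iv)] $p'_c=p_c$ if $c$ is null or lies in $A$.
\end{enumerate}
The maps $p_c$ themselves satisfy (i) and (ii). We treat each connected component separately. If it contains a vertex $c$ that is null or lies in $A$, then $p_c$ is the profile of $o$ or of $c$. By Lemma~\ref{lem:profiles}(1), we may then take $p'_{c'}=p_{c'}$ throughout the component.

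Otherwise, fix a vertex $c_0$ of the component. Let $e$ be the greatest common divisor of $2m$, the net lengths of the closed walks in the component, and those $d$ for which some $b_xt_{m,d}$ lies in the component. Then $p_{c_0}$ is $e$-periodic. Suppose that $e=m$. Each such $d$ is a multiple of $m$ in $\Delta_m$, so equals $2m$. Hence some closed walk has non-zero net length, while all have net length divisible by $m$. By Lemma~\ref{lem:height} there are at least $m$ edges. Thus $m\leq n$ and $A$ is $m$-absolutely pure.

In every case, therefore, Lemma~\ref{lem:profiles}(2) gives an $e$-periodic $p'\in Y_m$ agreeing with $p_{c_0}$ on $F\cap Q_m$. Put $p'_c=p'\sigma^i$, where $i$ is the net length of a walk from $c_0$ to $c$. By the choice of $e$, this is independent of the walk and satisfies (i) and (ii). Condition (iii) holds because $p_c=p_{c_0}\sigma^i$ and $F$ is $\sigma$-invariant.

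\smallskip
\emph{Step (b): choosing values for terms.} For each element $c$ of $\{b_xr:r\in K\}$ we choose $\bar c\in A$. If $c\in A$, let $\bar c=c$. If $c\notin A$ is null, let $\bar c=o$. Thus $\bar c=\pi(c)$ for every null $c$. Any remaining $c$ is of exactly one of the following two kinds.

If $c\in V_m$, then $m$ is unique since $c$ is not null. Let $\bar c$ be an $m$-vertex of $A$ with profile $p'_c$.

If $c=b_xq$ with $q\in F$, then $c$ is annihilated to $o$ by every $Q_m$, so it lies in no $V_m$. The map $r\mapsto\pi(b_xr)$ is a morphism from the finite ideal $qJ$ to $A$. Take $a$ realising it, and let $\bar c=aq$.

Using (iv) for the elements that are null or in $A$, we see that:
\begin{enumerate}
\item[(v)] if $c\in V_m$, then $\bar c$ is an $m$-vertex with profile $p'_c$;
\item[(vi)] if $c=b_xq$ with $q\in F$, then $\bar cr=\pi(cr)$ for all $r\in J$.
\end{enumerate}

\smallskip
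\emph{Step (c): choosing values for variables.} Define $\alpha_x:I\to A$ by
\[\alpha_x(r)=\overline{b_xr}\ \ (r\in K),\qquad
\alpha_x([q]_d)=p'_{b_xt_{m,d}}(q)\ \ (m\in M,\ q\in Q_m,\ d\in\Delta_m).\]
The second formula is well defined by (ii), and agrees with the first on their common domain by (iii). We check that $\alpha_x(r)r'=\alpha_x(rr')$ for $r\in I$ and $r'\in J$. For $r\in U$ this follows from (v), together with (i) when $r=u_m$. For $r\in F$ it follows from (vi), since $rr'\in K$ and $b_xrr'$ is null. For every other $r$, both sides are $o$.

Thus $\alpha_x$ is a morphism, realised by some $a_x\in A$. Now $a_xr=\overline{b_xr}$ for every coefficient $r$, and $\bar a=a$ for every constant $a$ of $\Sigma$. Hence $(a_x)$ solves $\Sigma$.
\end{proof}

\subsection{The spectrum contains $D$}

\begin{Prop}\label{prop:lower}
For each $m\in D$ there is an $S$-act that is $(m-1)$-absolutely pure but not $m$-absolutely pure.
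\end{Prop}
\begin{proof}
We follow the plan of Theorem~\ref{thm:T}. Write $s=s_m$ and $u=u_m$. Call $f\in E=\{0,1\}^S$ \emph{bad} if $f|_{Q_m}$ has least period $m$ under $\sigma$. Let $A$ consist of those $f$ for which $fS$ has no bad element. If $r\in J\setminus\{s,u\}$, then $(fr)|_{Q_m}$ is constant or has a period not divisible by $m$, so $fr$ is not bad. Also, $fs$ is bad exactly when $fu$ is. So $f\in A$ if and only if neither $f$ nor $fs$ is bad.

Let $\Sigma$ be a finite set of equations over $A$ in fewer than $m$ variables, with coefficients in $J$ and a solution $(f_x)$ in $E$. Let $X'$ be the set of $x$ for which $f_xs$ is bad. As before, Lemma~\ref{lem:height} gives a function $h$ on the graph with edges $f_xs\to f_xu$, for $x\in X'$. Choose an orbit $O=\{q_i:i\in\Z_{2m}\}$ in $Q_m$, with $\sigma q_i=q_{i+1}$, such that no coefficient lies in $O\cup sO$. Let $\delta$ be the characteristic function of $0$ in $\Z_{2m}$. Obtain $f'_x$ from $f_x$ by resetting
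\[f'_x(q_i)=\delta(i)\ \text{ for all }x,\qquad f'_x(sq_i)=\delta(i+h(f_xs))\ \text{ for }x\in X'.\]
On $Q_m$, the map $f'_x$ has least period $2m$, as does $f'_xs$ for $x\in X'$. For $x\notin X'$ we have $f'_xs=f_xs$. Hence each $f'_x$ lies in $A$.

Let $xr$ be a term in $\Sigma$ and put $c=f_xr$. If $c$ is not bad, then $f_x$ has not been changed on $rS$, so $f'_xr=c$. If $c$ is bad, then $x\in X'$ and $r\in\{s,u\}$, and $f'_xr$ is obtained from $c$ by resetting its value at each $q_i$ to $\delta(i+h(c))$. So $f'_xr$ depends only on $c$. As constants are not bad, $(f'_x)$ solves $\Sigma$. By Lemma~\ref{lem:reduce}, $A$ is $(m-1)$-absolutely pure.

Now let $o\in A$ be the zero map and let $\epsilon\in A$ be the characteristic function of the identity of $S$. Both are null. Define $p:Q_m\to\{o,\epsilon\}$ to take the value $\epsilon$ exactly at $q_0$ and $q_m$. If $A$ were $m$-absolutely pure, Lemma~\ref{lem:profiles}(2) would give an $m$-vertex $a\in A$ whose profile is $m$-periodic and agrees with $p$ on $O$. Since $a(q)=(aq)(1)$, the element $a$ would be bad, a contradiction.
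\end{proof}

This completes the proof of Theorem~\ref{thm:monoids}. The monoid $S$ cannot be chosen finitely generated when $D\neq\emptyset$. Indeed, finitely generated commutative monoids are noetherian \cite{Redei}, hence coherent \cite{Normak}, and so have empty spectrum by \cite[Theorem 4.1]{DG}.

\section{Purity for modules}\label{sec:rings}

For a module $A$, being $n$-absolutely pure is equivalent to having $\operatorname{Ext}^1(M,A)=0$ for all finitely presented $M$ with at most $n$ generators. (The term has a different meaning in \cite{PP}.) In particular, $A$ is almost pure if and only if every morphism from a finitely generated ideal to $A$ has the form $r\mapsto ar$.

\begin{Thm}\label{thm:rings}
\begin{enumerate}
\item For each $m\geq2$ there is a countable commutative local ring $R_m$, whose maximal ideal $J$ satisfies $J^4=0$, with $\Sp(R_m)=\{m\}$. As a module over itself, $R_m$ is $(m-1)$-absolutely pure but not $m$-absolutely pure. In particular, $R_m$ is F-injective but not FP-injective.
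\item Every $D\subseteq\{2,3,\dots\}$ is the purity spectrum of a countable commutative ring.
\end{enumerate}
\end{Thm}

The role of the period $m$ is now played by an irreducible polynomial of degree $m$.

\subsection{The ring $R_m$}

Let $k=\mathbb{Q}$, let $f=t^m-2$ and put $\Lambda=k[t]/(f^2)$. Choose a linear form $\lambda$ on $\Lambda$ that does not vanish on the unique minimal ideal $f\Lambda$. Then $(a,b)\mapsto\lambda(ab)$ is non-degenerate. Let $N$ be the $\Lambda$-module of pairs $(a,b)$ of sequences in $\Lambda$ such that $a$ is eventually zero and $b$ is eventually constant with value in $f\Lambda$. The formula
\[\langle(a,b),(c,d)\rangle=\sum_i\lambda(a_id_i+b_ic_i)\]
defines a non-degenerate symmetric form on $N$, for which $t$ is self-adjoint. Put $\nu=(0,(f,f,\dots))$ and $\xi(a,b)=\sum_i\lambda(a_i)$. The sequences occurring in $Nf$ are eventually zero, so
\begin{equation}\label{eq:nu}
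\nu\notin Nf,\qquad\text{although}\qquad\langle\nu,y\rangle=\xi(yf)\ \text{ for all }y\in N.
\end{equation}

Let $N'=\{y':y\in N\}$ be a copy of $N$, and set
\[R=R_m=k\oplus(ks\oplus ku\oplus N)\oplus(ks'\oplus ku'\oplus N')\oplus kz,\]
graded in degrees $0,1,2,3$. Define a commutative $k$-bilinear multiplication with identity $1\in k$ by
\[sy=y',\qquad uy=(yt)',\qquad y_1y_2=\langle y_1,y_2\rangle s'+\langle y_1t,y_2\rangle u',\]
\[ss'=uu'=z,\qquad y_1y_2'=\langle y_1,y_2\rangle z\qquad(y,y_1,y_2\in N),\]
all other products of the displayed summands of positive degree being zero. Associativity need only be checked on three factors from $\{s,u\}\cup N$. In any order and bracketing, the product of $s,y_1,y_2$ is $\langle y_1,y_2\rangle z$, that of $u,y_1,y_2$ is $\langle y_1t,y_2\rangle z$, and all others are zero. So $R$ is a local ring, and its maximal ideal $J$, the part of positive degree, satisfies $J^4=0$.

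Below, $L$ ranges over the finite-dimensional $\Lambda$-submodules of $N$. Put
\[I_L=L\oplus ks'\oplus ku'\oplus L'\oplus kz,\qquad R_L=k\oplus ks\oplus ku\oplus I_L.\]
Each $I_L$ is a finite-dimensional ideal of $R$, and every finite subset of $R$ lies in some $R_L$.

\subsection{Almost pure $R_m$-modules}

For a vector space $Z$, let $E=\Hom_k(R,Z)$. This is an injective $R$-module under $(\phi\cdot r)(r_1)=\phi(rr_1)$. Put
\[E_L=\{\phi\in E:\phi(R_L)=0\},\qquad P_L=\{p\in\Hom_k(N,Z):p(L)=0\}.\]
The space $P_L$ is a $\Lambda$-module under $(pt)(y)=p(yt)$. For $\phi\in E$ define $\hat\phi(y)=\phi(y')$, so that $\phi\mapsto\hat\phi$ maps $E_L$ onto $P_L$. For $p\in P_L$, let $\tilde p\in E$ extend $p$ by zero on the other summands of $R$. The multiplication rules give, for $\phi\in E_L$,
\begin{equation}\label{eq:action}
\phi\cdot s=\widetilde{\hat\phi},\qquad\phi\cdot u=\widetilde{\hat\phi t},\qquad\phi\cdot I_L=0.
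\end{equation}
For a submodule $A$ of $E$, write $Y_L=\{p\in P_L:\tilde p\in A\}$.

\begin{Def}
A submodule $A$ of $E$ is \emph{full} if, for every $L$:
\begin{enumerate}
\item[(F1)] $E=A+E_L$;
\item[(F2)] every $p\in Y_L$ equals $\hat a$ for some $a\in A\cap E_L$.
\end{enumerate}
\end{Def}

If $A$ is full, then \eqref{eq:action} shows that $Y_L=\{\hat a:a\in A\cap E_L\}$ and that this is a $\Lambda$-submodule of $P_L$.

Let $E^\circ$ consist of the maps in $E$ that vanish on all summands except $k$, $ks$ and $ku$. For $a\in E$, the maps $a\cdot z$, $a\cdot s'$ and $a\cdot u'$ vanish on all summands except $k$, $k\oplus ks$ and $k\oplus ku$, respectively. They take the value $a(z)$ at $1$, $s$ and $u$, respectively. Hence, for any submodule $A$,
\begin{equation}\label{eq:top}
\{a(z):a\in A\}=Z\quad\Longrightarrow\quad E^\circ\subseteq A.
\end{equation}
In particular, full submodules contain $E^\circ$.

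\begin{Lem}\label{lem:full}
Every almost pure $R$-module $A$ is isomorphic to a full submodule of $\Hom_k(R,Z)$ for some $Z$.
\end{Lem}
\begin{proof}
Let $Z=\{a\in A:aJ=0\}$ and choose a linear projection $\pi:A\to Z$. Send $a\in A$ to the map $r\mapsto\pi(ar)$. The kernel is a submodule meeting $Z$ trivially, so is zero since $J$ is nilpotent. We may thus regard $A$ as a submodule of $E$.

We claim that for every finite-dimensional ideal $F$, every linear map $\phi:F\to Z$ is the restriction of a member of $A$. If $F\neq0$, then $FJ\neq F$, and by induction on dimension we may subtract a member of $A$ and assume that $\phi(FJ)=0$. Then $\phi$ is an $R$-morphism from $F$ to $A$. So $\phi(r)=ar=\pi(ar)$ for some $a\in A$ and all $r\in F$, proving the claim. Applying this to $I_L$ and using \eqref{eq:top}, we obtain $E^\circ\subseteq A$ and (F1).

Let $p\in Y_L$. The equations $xs=\tilde p$ and $xi=0$, for $i$ in a basis of $I_L$, have a solution in $E$ by \eqref{eq:action}. They therefore have a solution $a\in A$. Then $\hat a=p$ and $a(I_L)=0$. Subtracting a member of $E^\circ$ gives (F2).
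\end{proof}

\begin{Prop}\label{prop:full}
A full submodule $A$ of $E$ is $(m-1)$-absolutely pure. Further, the following are equivalent:
\begin{enumerate}
\item $A$ is $m$-absolutely pure;
\item $Y_L\cap P_Lf=Y_Lf$ for every $L$;
\item $A$ is absolutely pure.
\end{enumerate}
\end{Prop}
\begin{proof}
Consider a finite consistent system $\sum_jx_jr_{jl}=c_l$ over $A$ in at most $n$ unknowns. An unknown with a unit coefficient may be eliminated. So, for some $L$, we may assume that
\[r_{jl}\in\alpha_{jl}s+\beta_{jl}u+I_L\qquad(\alpha_{jl},\beta_{jl}\in k).\]
There is a solution $(\phi_j)$ in $E$. By (F1), after translating the unknowns by elements of $A$, we may assume that each $\phi_j\in E_L$. Now \eqref{eq:action} gives $c_l=\tilde p_l$, where $p_l\in Y_L$, and shows that $(\hat\phi_j)$ is a solution in $P_L$ of
\begin{equation}\label{eq:pencil}
\sum_jX_j(\alpha_{jl}+\beta_{jl}t)=p_l.
\end{equation}
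By (F2) and \eqref{eq:action}, any solution of \eqref{eq:pencil} in $Y_L$ lifts to a solution of the original system in $A$.

Put the matrix of \eqref{eq:pencil} into Smith normal form over $k[t]$. This reduces the problem to independent equations $Xd=p$, with $d\in k[t]$ and $p\in Y_L$, each solvable in $P_L$. A non-zero $d$ divides a non-zero minor of the matrix, so has degree at most $n$. If $f\nmid d$, then $d$ is a unit of $\Lambda$ and the equation is solvable in $Y_L$. If $f^2\mid d$, then $p=0$ and we take $X=0$. In the remaining case $d$ is a unit multiple of $f$ in $\Lambda$. This case cannot arise if $n<m$, and if (2) holds the equation is again solvable in $Y_L$. We have proved the first assertion, and that (2) implies (3).

Clearly (3) implies (1). Assume (1), and let $p\in P_L$ with $pf\in Y_L$. Consider the following equations in $x_0,\dots,x_{m-1}$, where $i$ runs through a basis of $I_L$:
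\[x_ju=x_{j+1}s\ \ (0\leq j<m-1),\qquad x_{m-1}u-2x_0s=\widetilde{pf},\qquad x_0i=0.\]
They are solved by any $\phi_j\in E_L$ with $\hat\phi_j=pt^j$, and so have a solution $(a_j)$ in $A$. Evaluating on $N$ gives $\hat a_j=\hat a_0t^j$ and then $\hat a_0f=pf$. Since $a_0(I_L)=0$ and $E^\circ\subseteq A$, we have $\hat a_0\in Y_L$. Thus (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
(1) Lemma~\ref{lem:full} and Proposition~\ref{prop:full} give $\Sp(R)\subseteq\{m\}$.

The coefficient of $z$ in a product is a non-degenerate bilinear form on $R$. It pairs $k$ with $kz$, $ks$ with $ks'$, $ku$ with $ku'$, and $N$ with $N'$. It therefore embeds $R$ as a submodule of $E=\Hom_k(R,k)$, and (F1) holds by non-degeneracy. We have $\tilde p\in R$ exactly when $p=\langle y,-\rangle$ for some $y\in N$. If also $p(L)=0$, then $y\in R\cap E_L$ and $\hat y=p$, giving (F2). So $R$ is full, and is $(m-1)$-absolutely pure.

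For $L=0$, the map $y\mapsto\langle y,-\rangle$ is a $\Lambda$-isomorphism from $N$ onto $Y_0$. By \eqref{eq:nu}, the element $\langle\nu,-\rangle=\xi f$ lies in $Y_0\cap P_0f$ but not in $Y_0f$. Hence $R$ is not $m$-absolutely pure.

(2) Let $R_D$ be the $k$-algebra obtained by adjoining an identity to $\bigoplus_{m\in D}R_m$, and let $e_m$ be the identity of $R_m$. The coefficients of a finite system lie in $k\oplus\bigoplus_{m\in M}R_m$ for some finite $M\subseteq D$. Put $e=1-\sum_{m\in M}e_m$. The system over an $R_D$-module $A$ splits into systems over the $R_m$-modules $Ae_m$, for $m\in M$, and a system over $Ae$ whose coefficients act as scalars from $k$. If consistent, the last is solvable in $Ae$ by linear algebra. Conversely, a consistent system over the $R_m$-module $Ae_m$ is consistent over $A$, and a solution in $A$ may be multiplied by $e_m$.

Thus $A$ is $n$-absolutely pure if and only if each $Ae_m$ is $n$-absolutely pure over $R_m$. Every $R_m$-module occurs as such an $A$, so $\Sp(R_D)=\bigcup_{m\in D}\Sp(R_m)=D$.
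\end{proof}

We have determined which purity spectra occur. We have not given an internal description of the monoids whose spectrum is empty, as asked for in \cite[Question 1.1(1)]{DG}. Theorem~\ref{thm:monoids} shows that no fixed bound on the number of variables suffices to test this property, even among commutative monoids.

\begin{thebibliography}{99}

\bibitem{AC} W. Al-Kawarit and F. Couchot, \emph{Comparison of some purities, flatnesses and injectivities}, Comm. Algebra 39 (2011); arXiv:1002.0238.

\bibitem{DG} Y. Dandan and V. Gould, \emph{Coherency for monoids and purity for their acts}, Adv. Math. (2023), article 109182. Numbering follows arXiv:2209.01915.

\bibitem{Gould87} V. Gould, \emph{Completely right pure monoids}, Proc. Roy. Irish Acad. Sect. A 87 (1987), 73--82.

\bibitem{Gould92} V. Gould, \emph{Coherent monoids}, J. Austral. Math. Soc. Ser. A 53 (1992), 166--182.

\bibitem{Gupta} R. N. Gupta, \emph{On $f$-injective modules and semi-hereditary rings}, Proc. Nat. Inst. Sci. India Part A 35 (1969), 323--328.

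\bibitem{KKM} M. Kilp, U. Knauer and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{Megibben} C. Megibben, \emph{Absolutely pure modules}, Proc. Amer. Math. Soc. 26 (1970), 561--566.

\bibitem{Mehdi} A. R. Mehdi, \emph{Purity relative to classes of finitely presented modules}, arXiv:1205.2677.

\bibitem{Normak} P. Normak, \emph{On Noetherian and finitely presented $M$-sets} (in Russian), Tartu Riikl. \"Ul. Toimetised 431 (1977), 37--46.

\bibitem{PP} R. Parra and M. A. P\'erez, \emph{$n$-Absolutely pure and $n$-flat modules, revisited}, arXiv:2607.22482.

\bibitem{Redei} L. R\'edei, \emph{The Theory of Finitely Generated Commutative Semigroups}, Pergamon Press, 1965.

\bibitem{Stenstrom} B. Stenstr\"om, \emph{Coherent rings and FP-injective modules}, J. London Math. Soc. (2) 2 (1970), 323--329.

\bibitem{Param} \emph{A negative answer to a question on parameterized coherency of rings}, preprint, arXiv:2612.43125.

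\end{thebibliography}
\end{document}
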